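# Pareto's law: the unique attractor of an economy of sharing and creativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wealth model of Scafetta, Picozzi and West combines trades that favor the poorer partner with random multiplicative growth. Its Pareto tail was inferred from simulations. It is proved here that, in the large-population limit, a distribution of constant shape exists exactly when the bias exceeds an explicit threshold, and that every such distribution has a Pareto tail. Under an explicit bound on the stakes, met by all six nonstationary economies originally simulated, this distribution is unique up to scale and globally attracting at an exponential rate. Its exponent increases strictly with the bias, and a society of $N$ agents stays close to it for any polynomial time. The main tool is a comparison principle for trades of finite size. The exponent is smaller than one, so the fitted value $1.48$ is not the asymptotic one.

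---

At the close of the nineteenth century Pareto reported that the fraction $P(w)$ of people with income above $w$ falls off as $w^{-\alpha}$ [1]. Scafetta, Picozzi and West attributed this law to two mechanisms [2]. One is sharing: agents stake a fraction of the poorer partner's wealth, with odds that favor that partner. The other is creativity: each fortune is periodically multiplied by a random factor. Their simulations suggested a stable distribution with a power-law tail that steepens as the bias grows. Their later study noted the lack of an analytic solution [3], and their bias rule is still used in calibrated models [4].

The difficulty is that the stake and the odds are both nonlinear in the two fortunes. For linear exchange rules, Pareto tails and convergence to them are well understood [5,6]. Pareto laws have also been derived for diffusions interacting through ranks [7] and for exchanges of a fixed unit [8]. When the poorer trader sets the stake and wealth is conserved, the known theorems mainly concern condensation [9,10]. For odds independent of the wealth ratio, Moukarzel and coworkers used heuristic and kinetic arguments to place the onset of stability where the poorer trader's mean logarithmic gain vanishes [11]. We know of no published theorem giving uniqueness or stability of a Pareto distribution for the model of Ref. [2].

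We obtain both without passing to a diffusion limit. We first construct a distribution of constant shape and find its tail. We then show that the dynamics preserves the generalized Lorenz order [12] between two societies. This yields global convergence, the dependence on the bias, and finally the behavior of a finite society.

**Asymmetric trade with multiplicative risk.** Two agents with wealths $w$ and $v$ leave a trade with

$$w'=w+\sigma\beta m,\qquad v'=v-\sigma\beta m,\qquad m=\min(w,v). \tag{1}$$

Here $\beta$ is uniform on $[0,B]$, with $0<B<1$. The independent sign $\sigma$ is $+1$ with probability

$$\Pi(w,v)=\tfrac12+f\,\frac{v-w}{v+w},\qquad 0\le f\le\tfrac12 . \tag{2}$$

An epoch starts by multiplying each fortune by an independent copy of $M=1+r\xi$, where $r>0$ and $\xi$ is a standard Gaussian, redrawn if $M\le0$. It continues with $\lfloor\tau N/2\rfloor$ trades between uniformly chosen pairs of the $N$ agents. Reference [2] uses $B=0.1$ and $\tau=2$. The uniform law and the redrawing are our readings of two details left informal there.

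As $N\to\infty$, the law of wealth during trading obeys the Boltzmann equation

$$\partial_t\mu_t=Q\mu_t-\mu_t,\qquad 0\le t\le\tau, \tag{3}$$

where $Q\mu$ is the law of $w'$ when $w,v$ are independent with law $\mu$. Thus a tagged agent trades at rate one with partners drawn from $\mu_t$. The solution is Wild's sum [13]: one performs the trades along a rate-one Yule tree whose leaves are independent with law $\mu_0$. In particular, it is weakly continuous in $\mu_0$. Equation (3) also gives

$$\mu_t\le e^{\tau}\mu_\tau . \tag{4}$$

Let $T$ be the map on probability laws on $(0,\infty)$ given by one epoch. It commutes with dilations, and we write $e^a\mu$ for the law of $e^aW$ when $W\sim\mu$. We pass freely to $X=\log W$, and put

$$U_\mu(x)=E\min(1,We^{-x}).$$

This function decreases from $1$ to $0$ and determines $\mu$. The generalized Lorenz order $\mu\succeq\nu$ means $U_\mu\ge U_\nu$. Constants denoted $C$ may change from line to line.

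Let $\eta$ be the return $\sigma\beta$ against an infinitely rich partner, for whom $\Pi=\frac12+f$. Set

$$\ell=E\log M,\qquad \gamma=E\log(1+\eta).$$

Integration shows that $\gamma>0$ exactly when $f>f_c$, where

$$f_c=\frac{2B-(1+B)\log(1+B)+(1-B)\log(1-B)}{2[(1+B)\log(1+B)+(1-B)\log(1-B)]}. \tag{5}$$

For $B=0.1$ this gives $f_c\approx0.0167$.

**Self-similar distribution of wealth.** Call a law $\pi$ a *profile* with growth rate $c$ if $T\pi=e^c\pi$.

**Theorem 1.** *A profile exists if and only if $f>f_c$. Every profile has $\ell<c<\ell+\tau\gamma/2$, has a finite moment of some negative order, and satisfies*

$$P(w)\sim C_\pi w^{-\alpha}\quad(w\to\infty),\qquad EM^\alpha=e^{c\alpha}, \tag{6}$$

*with $C_\pi>0$ and $0<\alpha<1$.*

The equation for $\alpha$ has the form familiar from Kesten and Goldie [14], but here $c$ is selected by the whole society.

*Proof.* Divide all wealth by $e^c$ in each epoch, so that the noise adds $Y=\log M-c$ to $X$. A trade changes $X$ by at most $J=-\log(1-B)$. Let $b(d)$ be the mean change when the partner's log-wealth is higher by $d$. It is continuous, with $b(-d)=O(e^{-d})$ and $b(d)=\gamma+O(e^{-d})$ for $d\ge0$. The poorer trader has mean logarithmic gain at most $\gamma$, and the richer has a negative one. Hence

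$$b(d)+b(-d)<\gamma. \tag{7}$$

Let $Z_x$ be the increment over one epoch of a tagged agent starting at $x$. It is bounded by $|Y|$ plus $J$ times a Poisson variable. Therefore

$$Ee^{sZ_x}=1+sEZ_x+O(s^2) \tag{8}$$

as $s\to0$, uniformly in $x$, in the law of the society, and in bounded $c$.

We also use *balance*: if $X$ and $X'$ have the same law and $\varphi(X')-\varphi(X)$ is integrable, its mean is zero. This follows by truncating $\varphi$ and using dominated convergence. Below, $X_t$ and $\tilde X_t$ are independent with law $\mu_t$.

*Step 1: bounds on $c$.* Balance with $\varphi(x)=x$, symmetrized using (7), gives

$$c=\ell+\int_0^\tau E\,b(\tilde X_t-X_t)\,dt<\ell+\tau\gamma/2 . \tag{9}$$

For the opposite bound, allow a stationary society to have a fraction $\theta<1$ of its agents at $x=+\infty$. They stay there and give their finite partners the return $\eta$. We claim that

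$$c\ge\ell+\tau\gamma\theta . \tag{10}$$

Indeed, $EZ_x\to\ell-c+\tau\gamma\theta$ as $x\to\infty$. If this limit were positive, (8) would give $Ee^{-sZ_x}<1$ for a small $s>0$ and all $x\ge R$, for some $R$. The bounded function $\min(e^{-sx},e^{-sR})$ would then strictly decrease in mean from every finite starting point; for $x<R$ this holds because $Y$ is unbounded. That contradicts stationarity.

With $\theta=0$, (9) and (10) force $\gamma>0$.

*Step 2: existence.* Let $\gamma>0$. Since $b$ is bounded and $b(+\infty)=\gamma$, there are $\varepsilon,R>0$ with the following property. If $U_\mu(0)\ge1-2\varepsilon$, every agent starting below $-R$ gains at least $3\tau\gamma/4$ in mean from an epoch's trades.

Choose $c(\mu)$ as a continuous nondecreasing function of $U_\mu(0)$, with

$$c(\mu)=\begin{cases}\ell-\tau J-1,&U_\mu(0)\le1-2\varepsilon,\\ \ell+2\tau\gamma/3,&U_\mu(0)\ge1-\varepsilon.\end{cases}$$

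For every $\mu$ we then have $EZ_x\ge\min(1,\tau\gamma/12)$ when $x\le-R$. By (8), there are $s>0$ and $\rho<1$ such that $Ee^{-s(x+Z_x)}\le\rho e^{-sx}+C$ for all $x$.

Follow this epoch by the cap $x\mapsto\min(x,L)$, where $L>0$. The resulting map is weakly continuous. It preserves the compact convex set of laws on $(-\infty,L]$ with $Ee^{-sX}\le(C+1)/(1-\rho)$. The Schauder–Tychonoff theorem gives a fixed point $\pi_L$, with rate $c_L$. The cap only lowers wealth, so the argument for (9) gives $c_L\le\ell+\tau\gamma/2$. Hence $U_{\pi_L}(0)<1-\varepsilon$.

Along a sequence $L\to\infty$, we have $c_L\to c$ and $\pi_L\to\pi$ weakly on $(-\infty,+\infty]$. The trade rule is weakly continuous on this space, so $\pi$ is stationary. Its mass at infinity is $\theta\le1-\varepsilon$.

To show that $\theta=0$, take $\varphi$ whose derivative $h$ rises from $0$ at $R$ to $1$ at $2R$, with $|h'|\le C/R$. Balance for $\pi_L$ and Taylor's formula give

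$$0\le(\ell-c_L)Eh(X)+\int_0^\tau E[h(X_t)b(\tilde X_t-X_t)]\,dt+C/R .$$

By (7), the integrand is at most

$$\tfrac{\gamma}{2}[Eh(X_t)]^2+E\big[h(X_t)(1-h(\tilde X_t))\,b(\tilde X_t-X_t)\big].$$

The function in the last expectation extends continuously to $(-\infty,+\infty]^2$, and tends pointwise to zero there as $R\to\infty$. Letting $L\to\infty$ and then $R\to\infty$ gives

$$0\le(\ell-c)\theta+\tau\gamma\theta^2/2.$$

By (10) the right side is at most $-\tau\gamma\theta^2/2$. Thus $\theta=0$, and $\pi$ is a profile.

*Step 3: $c>\ell$.* Suppose that a profile has $c=\ell$, so $EY=0$. Let $\varphi(x)=e^x$ for $x\le0$ and $\varphi(x)=1+x$ for $x\ge0$. Apply balance to $\varphi(x-R)$, and put $k(R)=E[e^{X-R};X\le R]$.

By convexity, $E\varphi(x+Y)-\varphi(x)$ is positive. Its ratio to $e^x$ tends to $Ee^Y-1>0$ as $x\to-\infty$. The noise therefore contributes at least $k(R)/C$.

A trade between two agents below $R-J$ contributes zero, because it conserves wealth. Any other pair, at distance $d$, contributes at least $-Ce^{-d}$. This uses convexity, $0\le\varphi'\le1$, and $b(\pm d)\ge-Ce^{-d}$. Using (4), we obtain

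$$k(R)\le C\Pr(X>R-J)\sup_{x\ge R-J}k(x).$$

Now $k(x)\le e^Jk(R)$ on $[R-J,R]$. Since $k$ is bounded and positive, there are arbitrarily large $R$ with $k(R)\ge\frac12\sup_{x\ge R}k(x)$. For these $R$ the inequality eventually fails. Hence $c>\ell$.

The limits of $EZ_x$ are now $\ell-c<0$ at $+\infty$ and $\ell-c+\tau\gamma>0$ at $-\infty$. By (8), for small $s>0$,

$$E\cosh s(x+Z_x)\le\rho\cosh sx+C,\qquad\rho<1 . \tag{11}$$

Iterating this bound and truncating shows that $E\cosh sX<\infty$ under $\pi$.

*Step 4: the tail.* Let $\alpha=\sup\{s:EW^s<\infty\}$, which is positive. It is finite, because (4) gives $EW^s\ge e^{-\tau}Ee^{sY}EW^s$ and $Y$ is unbounded above. For $0<\operatorname{Re}s<\alpha$, stationarity gives

$$(1-Ee^{sY})\,EW^s=I(s):=\int_0^\tau E[w'^s-w^s]\,dt, \tag{12}$$

where $w,v$ are drawn independently from $\mu_t$.

Put $\delta=\min(\alpha,1)/2$. Locally uniformly in $s$,

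$$|w'^s-w^s|\le Cw^{\operatorname{Re}s}\min(1,v/w)\le Cw^{\operatorname{Re}s-\delta}v^\delta .$$

By (4), $I$ is therefore analytic for $0<\operatorname{Re}s<\alpha+\delta$, and (12) continues $EW^s$ meromorphically to that strip.

Landau's theorem says that the abscissa of convergence of the Laplace transform of a positive measure is a singular point [15]. Hence $Ee^{\alpha Y}=1$. This root is simple by strict convexity, so $I(\alpha)\ne0$ and the pole is simple. There is no other pole on $\operatorname{Re}s=\alpha$, since $Y$ has a density.

We next use the Wiener–Ikehara theorem [15]. It states that $F(x)\sim C'e^x$ if $F$ is nondecreasing and $\int_0^\infty e^{-sx}dF-C'/(s-1)$ converges for $\operatorname{Re}s>1$ and extends continuously to $\operatorname{Re}s=1$. It applies to $F(x)=E[e^{(\alpha+1)X};0\le X\le x]$ with $C'>0$. Integration by parts gives (6) with $C_\pi=C'/\alpha$.

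Finally, if $\alpha\ge1$, conservation of wealth in a trade gives $I(1)=0$. For $\alpha=1$ this contradicts $I(\alpha)\ne0$. For $\alpha>1$ it contradicts (12), since then $Ee^Y<1$. ∎

**Order-preserving trade.** Theorem 1 leaves open whether a society ever approaches a profile. To settle this we compare two societies. The obstacle is the corner of $\min(w,v)$ at $w=v$, which works against the Lorenz order. The noise spreads the agents enough to overcome it.

Put $H_0=\max(2.1,\ 0.21/r+0.13)$, and let $H_t$ solve

$$\dot H=\kappa H+1+2f,\qquad\kappa=f(2+\operatorname{artanh}B).$$

Our condition is

$$H_\tau\le K:=\left(\tfrac12-f\right)\frac{(1-B)^2}{B^2}-\frac{[f(3-B)-(1-B)]_+}{B}. \tag{13}$$

For any $f<\frac12$, $r$ and $\tau$, it holds when $B$ is small enough. It remains true when $f$ decreases or $r$ increases. For $B=0.1$ and $\tau=2$, the formulas give:

| $f$ | $r$ | $H_\tau$ | $K$ |
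|---|---|---|---|
| $0.15$ | $0.05$ | $<12$ | $28.35$ |
| $0.30$ | $0.10$ | $<14.3$ | $16.2$ |

These two rows cover every parameter set in Figs. 3 and 4 of Ref. [2].

**Theorem 2.** *Assume (13). For any two laws $\mu,\nu$ there is a linear operator $\mathcal L$, depending on them, such that*

$$U_{T\mu}-U_{T\nu}=\mathcal L(U_\mu-U_\nu),\qquad \mathcal Lh\ge e^{-\tau}Eh(\cdot-\log M)\quad\text{for }h\ge0. \tag{14}$$

*In particular, $\mu\succeq\nu$ implies $T\mu\succeq T\nu$.*

*Proof.* Let $\mathcal C_H$ be the class of laws whose density $p$ and tail $P$ satisfy

$$\min(w-y,\,w/2)\,p(w)\le H\,P(y),\qquad 0\le y<w. \tag{15}$$

It suffices to check $y\ge w/2$. The class is closed under dilations, mixtures and limits in total variation.

*Step 1: the noise puts every law in $\mathcal C_{H_0}$.* It suffices to treat $M$ itself. Write $w=1+ru$ and $y=1+ru'$, and let $g$ be the standard Gaussian density. We must bound $(u-u')g(u)/\Pr(\xi>u')$ for $0<u-u'\le(1/r+u)/2$.

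Use $g\le0.399$ and $ug(u)\le0.242$. The ratio is at most $1$ if $u'\ge0$, and at most $2.08$ if $-2\le u'<0$. If $u'<-2$, it is at most $(0.399/r+0.242)/1.954$. All three bounds are below $H_0$.

*Step 2: trading keeps $\mu_t$ in $\mathcal C_{H_t}$.* Let $\mu\in\mathcal C_H$ with $H\ge2$, and let $p^+,P^+$ be the density and tail of $Q\mu$. Fix $w/2\le y<w$ and put $D=w-y$. We claim that

$$Dp^+(w)-HP^+(y)\le(\kappa H+1+2f)P(y). \tag{16}$$

Condition on the partner's wealth $v$, and write $\Pi_\pm=\Pi(w/(1\pm B),v)$.

For losing trades, also fix $\beta$. The map $a\mapsto a-\beta\min(a,v)$ is increasing and convex, and it fixes $0$. Let $a_1\le w/(1-B)$ and $y_1\ge y$ be the preimages of $w$ and $y$. By convexity, $D$ divided by the slope at $a_1$ is at most $\min(a_1-y_1,a_1/2)$. Losers therefore contribute at most $(1-\Pi_-)HP(y_1)$ to $Dp^+(w)$. They contribute at least $(\frac12-f)P(y_1)$ to $P^+(y)$. Their net contribution to (16) is at most

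$$(\tfrac12+f-\Pi_-)HP(y).$$

A winner starting at $a$ lands uniformly in $(a,a+j_a)$, where $j_a=B\min(a,v)$. It can reach $w$ only if $a_0<a<w$, where $a_0+j_{a_0}=w$. For such $a$ we have $j_a\ge w-a_0$ and $\Pi(a,v)\le\Pi_+$.

If $w-a_0\ge D/H$, then $D/j_a\le H\min(1,D/j_a)$. Each such winner lands above $y$ with probability at least $\min(1,D/j_a)$, so the net contribution is nonpositive.

If $w-a_0<D/H$, then (15) gives, on $(a_0,w)$,

$$Dp(a)\le\frac{H^2}{H-1}P(y)\le(H+2)P(y).$$

Winners then contribute at most $\Pi_+(H+2)P(y)$ to $Dp^+(w)$, and at least $(\frac12-f)P(y)$ to $P^+(y)$.

In both cases the winners' net contribution is at most

$$[(\Pi_+-\tfrac12+f)H+1+2f]P(y).$$

Since $\Pi=\frac12+f\tanh(\frac12\log(v/w))$, we have $\Pi_+-\Pi_-\le f\operatorname{artanh}B$. Adding the two contributions proves (16).

By (16), an Euler step $(1-\varepsilon)\mu+\varepsilon Q\mu$ raises $H$ by at most $\varepsilon(\kappa H+1+2f)/(1-\varepsilon)$. The Euler scheme converges to (3) because $Q$ is Lipschitz in total variation. Thus $\mu_t\in\mathcal C_{H_t}\subset\mathcal C_K$.

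*Step 3: concavity.* Fix $z>0$ and let $\varphi(w)=\min(w,z)$. Define the symmetric function

$$G_z(w,v)=E[\varphi(w')+\varphi(v')]=\Pi F_++(1-\Pi)F_-,$$

where $F_\pm=E[\varphi(w\pm\beta m)+\varphi(v\mp\beta m)]$. We show that its average over $v$, under any law in $\mathcal C_K$, is concave in $w$. Primes on functions denote derivatives in $w$.

Put $\Delta=F_+-F_-$, $y=|w-z|/B$ and $\zeta=y/m$. For $w\ne v$,

$$G_z''=\Pi F_+''+(1-\Pi)F_-''+\frac{4fv}{(v+w)^2}\left[\frac{\Delta}{v+w}-\Delta'\right]. \tag{17}$$

Both $F_\pm$ are concave on each side of $w=v$. If $0<\zeta<1$, one of the terms $E\varphi(w\pm\beta m)$ has second derivative $-1/(Bv)$ when $w>v$, and $-(z/w)^2/(Bw)$ when $w<v$. The first two terms of (17) thus total at most

$$-\left(\tfrac12-f\right)\frac{(1-B\zeta)^2}{Bm}\,\mathbf 1_{\zeta<1}.$$

For the last term, fix $\beta$. Then $\Delta_\beta=\omega(w)-\omega(v)$, where $\omega(a)$ is $z-a+\beta m$ clipped to $[0,2\beta m]$. There are two cases.

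- If $w>v$, then $\Delta_\beta\le0$ and $\Delta_\beta'=-\mathbf 1_{|w-z|<\beta m}$.
- If $w<v$, then $0\le\Delta_\beta/(v+w)\le\beta$. When $|w-z|<\beta m$, we have $\Delta_\beta'\in\{\beta-1,-1\}$. Otherwise, almost everywhere, either $\Delta_\beta$ vanishes locally or $\Delta_\beta'\in\{\beta,2\beta\}$.

After averaging over $\beta$, the bracket in (17) is at most $(1+B)(1-\zeta)_+$. Now use $4v/(v+w)^2\le1/m$ and

$$(1-B\zeta)^2\ge(1-B)^2+2B(1-B)(1-\zeta).$$

With $m\le w$, the result is

$$G_z''\le-\frac{BK}{w}\,\mathbf 1_{\min(w,v)>y}\qquad(w\ne v).$$

At $w=v$, the derivative $G_z'$ jumps upward by

$$E[\beta;\ \beta w>|w-z|]=\frac B2\left(1-\frac{y^2}{w^2}\right)_+\le\frac Bw\min(w-y,w/2)_+ .$$

Averaging over $v$ and using (15), we get, in the sense of distributions,

$$\bar G_z''(w)\le\frac Bw\big[\min(w-y,w/2)\,p(w)-KP(y)\big]\mathbf 1_{y<w}\le0 .$$

*Step 4: the operator.* Average over $v$ with the law $\bar\mu_t=(\mu_t+\nu_t)/2\in\mathcal C_K$. The symmetry of $G_z$ gives

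$$\frac{d}{dt}\int\varphi\,d(\mu_t-\nu_t)=\int(\bar G_z-\varphi)\,d(\mu_t-\nu_t).$$

Since $\bar G_z$ is bounded, continuous and concave,

$$\bar G_z(w)=\bar G_z(0)+\int\min(w,u)\,\Lambda_z(du),\qquad \Lambda_z=-\bar G_z''\ge0.$$

Hence $\delta_t=U_{\mu_t}-U_{\nu_t}$ solves

$$\partial_t\delta_t=\mathcal A_t\delta_t-\delta_t,\qquad \mathcal A_th(\log z)=\int\frac uz\,h(\log u)\,\Lambda_z(du). \tag{18}$$

Let $e_s(x)=e^{sx}$ with $|s|<1$. Integration by parts and scaling give

$$\frac{\mathcal A_te_s(x)}{e_s(x)}=\int k_s(ve^{-x})\,\bar\mu_t(dv),\qquad k_s(v)=(1+s)\int_0^\infty w^sG_1'(w,v)\,dw. \tag{19}$$

The derivative $G_1'$ is bounded. For $w>1/(1-B)$ it equals $\Pi'\Delta$, which vanishes unless $v<1/(1-B)$. Thus $|G_1'|\le C/(1+w)^2$ uniformly in $v$, and $k_s$ is bounded.

The limits of $G_1'$ as $v\to0$ and $v\to\infty$ are $\mathbf 1_{w<1}$ and $E[(1+\eta)\mathbf 1_{w(1+\eta)<1}]$. Dominated convergence gives

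$$k_s(0)=1,\qquad k_s(\infty)=E(1+\eta)^{-s}. \tag{20}$$

In particular, $\mathcal A_t$ is positive and bounded in the supremum norm. The propagator of (18) is $e^{-\tau}$ times the time-ordered exponential of $\mathcal A_t$. This series starts with the identity and has only positive terms. Composing it with the noise operator $h\mapsto Eh(\cdot-\log M)$ gives (14). ∎

**Relaxation to Pareto's law.** We can now prove the main result.

**Theorem 3.** *Assume $f>f_c$ and (13). The profile $\pi$ is unique up to dilation, so $c$ and $\alpha$ depend only on the parameters. If $\mu$ has finite moments of some positive and some negative order, there are $a$, $C$ and $\lambda<1$ such that*

$$\sup_x|U_{T^n\mu}(x+cn+a)-U_\pi(x)|\le C\lambda^n. \tag{21}$$

*Moreover, if $W_n\sim T^n\mu$, there is $\varepsilon>0$ such that*

$$\Pr(W_n>e^{cn+a}w)\sim C_\pi w^{-\alpha}\qquad\text{as }n,w\to\infty,\ w\le e^{\varepsilon n}. \tag{22}$$

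We adapt the moving barriers of Fife and McLeod and the squeezing method of Chen [16]. Those methods use stable states at the two ends of a front. Here that role is played by the inward drift of very rich and very poor agents.

*Proof.* Fix a profile $\pi$ and absorb the factor $e^{-c}$ into $T$. The functions $V_a(x)=U_\pi(x-a)$ are then stationary and increase with $a$.

Since $EY<0<EY+\tau\gamma$, every small $s>0$ satisfies

$$\rho_0:=\max\left\{Ee^{sY},\ Ee^{-sY}\exp\big(\tau[E(1+\eta)^{-s}-1]\big)\right\}<1 .$$

Take such an $s<1/4$ for which $\pi$ and $\mu$ have moments of orders $\pm2s$. Put $\psi(x)=e^{-s|x|}$ and fix $\rho\in(\rho_0,1)$. The derivative $-U_\pi'(x)=E[e^{X-x};X<x]$ is at most $C\psi^2$. It has a positive lower bound on compact sets, because $\pi$ has full support.

*Step 1: contraction in the tails.* Let the two laws in (14) range over a tight family on the $x$-axis. Their laws during the epoch also form a tight family. By (19) and (20), for any $\varepsilon>0$,

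$$\mathcal A_te_{-s}\le(1+\varepsilon)e_{-s}+Ce_{-2s},\qquad \mathcal A_te_s\le(E(1+\eta)^{-s}+\varepsilon)e_s+Ce_{2s},$$

and $\mathcal A_te_{\pm2s}\le Ce_{\pm2s}$. Summing the exponential series gives

$$\mathcal Le_{\pm s}\le\rho_0e^{\varepsilon\tau}e_{\pm s}+Ce_{\pm2s}.$$

Since $\psi=\min(e_s,e_{-s})$, for small $\varepsilon$ there is a compact interval $I$ with

$$\mathcal L\psi\le\rho\psi+C\mathbf 1_I. \tag{23}$$

*Step 2: moving one barrier.* Fix a tight family and a number $R$. We claim that there is $C_1\ge1$, and for each $\varepsilon>0$ a number $\theta>0$, with the following property. Suppose that $\nu$ is in the family, $|b|\le R$, $0\le q\le1/C_1$, and

$$\delta:=V_b+q\psi-U_\nu\ge0.$$

Then

$$U_{T\nu}\le V_{b+C_1q-t}+(\rho q+\varepsilon t)\psi\qquad\text{for }0\le t\le\theta\int_0^1\delta . \tag{24}$$

Indeed, (14) and (23) give

$$U_{T\nu}-V_b=\mathcal L(q\psi-\delta)\le\rho q\psi+Cq\mathbf 1_I-e^{-\tau}E\delta(\cdot-Y).$$

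For $C_1$ large, $Cq\mathbf 1_I\le V_{b+C_1q}-V_b$. Shifting back by $t$ costs at most $Ct\psi^2$. Outside a compact interval this is at most $\varepsilon t\psi$. Inside that interval it is at most $e^{-\tau}E\delta(\cdot-Y)$ if $\theta$ is small, because $Y$ has a continuous positive density. This proves (24). The same argument applies to lower barriers, with signs reversed.

*Step 3: squeezing.* Use the tight family of all laws with $V_{-R}-\psi\le U\le V_R+\psi$. Suppose that

$$V_a-q\psi\le U_\nu\le V_b+q\psi,\qquad -R\le a\le b\le R,\quad q\le 1/C_1. \tag{25}$$

Put $d=b-a$. The two gaps in (25) add to at least $V_b-V_a$, so one has integral at least $d/C$ over $[0,1]$. Apply Step 2 on that side with $t=\theta'd$, where $\theta'\in(0,1)$ depends only on $R$ and $\varepsilon$. On the other side use $t=0$. Then $T\nu$ lies between new barriers with

$$d'=(1-\theta')d+2C_1q,\qquad q'=\rho q+\varepsilon\theta'd .$$

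Let $\Gamma=4C_1/(1-\rho)$ and $\varepsilon\le1/(2\Gamma)$. The quantity $\mathcal E=d+\Gamma q$ satisfies

$$\mathcal E'\le(1-\theta'/2)\,d+\tfrac{1+\rho}{2}\,\Gamma q.$$

It therefore decays geometrically under iteration. The same inequalities give

$$\sum_n t_n\le2\mathcal E_0,\qquad \sum_n q_n\le\frac{q_0+2\varepsilon\mathcal E_0}{1-\rho}.$$

Since $\mathcal E_0\le2R+\Gamma$, we can choose $\varepsilon$ and a bound $q_R$ on $q_0$ so that $C_1\sum q_n\le1$. Each barrier then moves outward by at most $1$ in total. If initially $|a|,|b|\le R-1$, induction shows that (25) remains applicable forever.

Each shift is $O(\mathcal E_n)$, so both barriers converge to a common position $a_\infty$. Thus, for $q_0\le q_R$,

$$|U_{T^n\nu}-V_{a_\infty}|\le C\mathcal E_0\lambda^n\psi,\qquad|a_\infty-a|\le C\mathcal E_0 . \tag{26}$$

*Step 4: arbitrary initial data.* Take independent $W\sim\mu$ and $\bar W\sim\pi$. Let $\mu_+$ be the law of $\max(W,e^a\bar W)$, and $\mu_-$ that of $\min(W,e^{-a}\bar W)$, with $a>0$. Then

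$$0\le U_{e^{-a}\mu_+}(x)-V_0(x)\le\min\{U_\mu(x+a),\,1-V_0(x)\}\le C\min\{e^{-2s(x+a)},e^{2sx}\}.$$

The last expression is at most $Ce^{-sa/2}\psi(x)$. Likewise, $0\le V_0-U_{e^a\mu_-}\le Ce^{-sa/2}\psi$.

For large $a$, Step 3 shows that both $T^n\mu_\pm$ converge, in the norm weighted by $\psi$, to dilations of $\pi$. Theorem 2 gives

$$T^n\mu_-\preceq T^n\mu\preceq T^n\mu_+.$$

Hence $T^n\mu$ satisfies (25) with fixed barriers and $q\to0$. Another application of Step 3 proves (21). Every profile has the required moments, as shown in Theorem 1, so uniqueness follows.

Finally, the function $zU(\log z)=\int_0^zP(w)\,dw$ is concave. For $\pi$ it is asymptotic to $C_\pi z^{1-\alpha}/(1-\alpha)$. By (21), the same holds for the rescaled $T^n\mu$ whenever $\lambda^n=o(z^{-\alpha})$. Its difference quotients on $[(1-h)z,z]$ and $[z,(1+h)z]$ bracket $P(z)$. Letting $h\to0$ after the limit gives (22). ∎

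**Stronger sharing.** The fits in Ref. [2] became steeper as $f$ increased. This holds for the true exponent as well.

**Theorem 4.** *On the interval of $f>f_c$ where (13) holds, $c$ and $\alpha$ are strictly increasing in $f$.*

*Proof.* Let $f'<f$, and let $\pi'$ be the profile for $f'$, with rate $c'$. Run one epoch from $\pi'$ with each bias. Raising the bias adds

$$(f-f')\,\frac{v-w}{v+w}\,\Delta$$

to $G_z$. This is nonnegative, since $\Delta$ has the sign of $v-w$, and its average is positive under any law of full support. The difference of the two evolutions therefore obeys (18) with an added positive source. Hence $U_{T\pi'}>U_{e^{c'}\pi'}$, where $T$ is the unscaled map for $f$.

Suppose $c'\ge c$, and again absorb $e^{-c}$ into $T$. By Theorems 2 and 3, $U_{T^n\pi'}$ increases to some $V_b$, and $U_{\pi'}<V_b$. The orbit is tight. Apply (24) once with $q=0$ and a small $t>0$, and afterwards with $t=0$. The limiting upper barrier is at

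$$b-t+\frac{C_1\varepsilon t}{1-\rho}.$$

For small $\varepsilon$ this is less than $b$, a contradiction. So $c'<c$. The claim for $\alpha$ follows because $\alpha^{-1}\log EM^\alpha$ is strictly increasing. ∎

**Finite society.** We now return to the agent model itself, over times that grow with its size.

**Theorem 5.** *Assume $f>f_c$ and (13). Let $\mu^N_n$ be the empirical wealth distribution of $N$ initially equal agents after $n$ epochs. For every $A>0$ there is $C$ such that, for large $N$, with probability at least $1-N^{-A}$,*

$$\inf_a\sup_x|U_{\mu_n^N}(x+a)-U_\pi(x)|\le CN^{-1/8}\qquad\text{for all }C\log N\le n\le N^A.$$

As in (22), the rescaled empirical tail then obeys Pareto's law for $1\ll w\ll N^{1/(8\alpha)}$.

*Proof.* We keep the factor $e^{-c}$ in each epoch.

*Step 1: one epoch.* From any configuration, except with probability $Ce^{-\sqrt N/C}$,

$$\sup_x|U_{\mu^N_{n+1}}(x)-U_{T\mu^N_n}(x)|\le N^{-1/4}. \tag{27}$$

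For the mean, trace a random agent's trades backward, as in Ref. [17]. While there are $j$ ancestors, one trade adds an ancestor with probability $2j/N+O(j^2/N^2)$. It joins two existing ancestors with probability $O(j^2/N^2)$. This matches a time step $2/N$ of the Yule tree up to $O(j^2/N^2)$. Sampling the leaves without replacement costs $O(j^2/N)$. The tree size has a finite second moment, so the mean empirical law is within $O(1/N)$ of $T\mu_n^N$ in total variation.

For fluctuations, reveal the noise factors and the random inputs of the trades one at a time. Changing one input directly affects at most four agents. An affected set of size $j$ gains one member in a later trade with probability at most $2j/N$. Its final expected size is thus at most $4e^\tau$.

The Doob martingale of $U_{\mu^N_{n+1}}(x)$ therefore has $O(N)$ increments, each at most $4e^\tau/N$. Azuma's inequality gives the required bound at each $x$. Apply it at the points where $U_{T\mu_n^N}$ takes the values $k/N$, and use monotonicity. This proves (27).

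*Step 2: extreme fortunes.* Suppose that, after recentering, $U_{\mu^N_n}$ is uniformly within a small constant $\varepsilon_1$ of $V_0$. At each trade of the next epoch, a random partner lies in a fixed interval with probability $1-O(\varepsilon_1)$. Far from the center, the mean increments are then within $O(\varepsilon_1)$ of $\ell-c$ on the right and of $\ell-c+\tau\gamma$ on the left. Also, (8) holds with a binomial number of trades.

Every agent thus satisfies (11), with some $s_0>0$ and constants independent of large $N$. This remains true, with a larger $\rho<1$, if the center is moved by a sufficiently small amount after the epoch.

Start from any fixed epoch, and restrict to the event that these conditions have held since then. The mean of $\cosh s_0X$ on that event stays bounded. Take $A'\ge(2A+2)/s_0$. Markov's inequality and a union bound show that, except with probability $O(N^{-A-1})$, all agents remain within $A'\log N$ of the center. This holds through epoch $N^A$, or through the first epoch at which the conditions fail.

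*Step 3: iteration.* Enlarge $A'$ until $s=1/[8(A'+1)]$ is small enough for the proof of Theorem 3. By (26), there is a fixed $n_0$ such that $T^{n_0}$ turns a small bound $|U-V_0|\le q\psi$ into the bound $q\psi/2$, after a recentering of size $O(q)$.

The operator $\mathcal L$ is uniformly bounded in the supremum norm. By (27), the finite society therefore differs from this deterministic evolution by $O(N^{-1/4})$ during a block of $n_0$ epochs.

For $|x|\le(A'+1)\log N$, that error is at most $CN^{-1/8}\psi$. For larger $|x|$, Step 2 gives directly

$$|U_{\mu^N_n}-V_0|\le C\psi^2\le CN^{-1/8}\psi.$$

Successive blocks therefore satisfy

$$q_{j+1}\le q_j/2+CN^{-1/8}.$$

By the weighted convergence proved in Theorem 3, a first block of fixed length makes $q_1$ as small as we wish. The recursion keeps $q_j$ small, so by induction the conditions of Step 2 never fail. After $O(\log N)$ blocks, $q_j=O(N^{-1/8})$. Within a block the uniform distance to $V_0$ is $O(q_j+N^{-1/4})$. The exceptional probabilities total less than $N^{-A}$ for large $N$. ∎

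The two mechanisms of Ref. [2] thus produce Pareto's law, and under (13) they select a single distribution of wealth. The initial condition, subject to the moment assumption, fixes only its scale. Sharing decides whether the distribution exists, through a threshold that does not involve the risk index, and stronger sharing always steepens its tail. One numerical conclusion must be revised: since $\alpha<1$, fitted values such as $1.48$ can describe only an intermediate range of wealth or an effect of finite size or time.

Three questions remain open. We have not proved uniqueness when (13) fails, and we have no closed formula for $c$. The constants in Theorem 5 are also not explicit, so it gives no numerical error bound at $N=10^4$.

---

[1] V. Pareto, *Cours d'économie politique* (1896–97).

[2] N. Scafetta, S. Picozzi and B. J. West, arXiv:cond-mat/0209373.

[3] N. Scafetta, S. Picozzi and B. J. West, Physica D **193**, 338 (2004).

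[4] A. M. F. Rivas, arXiv:2612.22804.

[5] J.-P. Bouchaud and M. Mézard, Physica A **282**, 536 (2000).

[6] D. Matthes and G. Toscani, J. Stat. Phys. **130**, 1087 (2008).

[7] B. Jourdain and J. Reygner, arXiv:1312.5660.

[8] O. A. Igoshin, D. E. Makarov and A. V. Morozov, arXiv:2611.36578.

[9] B. M. Boghosian, M. Johnson and J. Marcq, J. Stat. Phys. **161**, 1339 (2015).

[10] C. Börgers and C. Greengard, arXiv:2308.01485 and arXiv:2406.10978.

[11] C. F. Moukarzel *et al.*, Eur. Phys. J. Special Topics **143**, 75 (2007); C. F. Moukarzel, arXiv:1108.0386.

[12] A. F. Shorrocks, Economica **50**, 3 (1983). For Lorenz-curve dynamics of the yard-sale model in the diffusion limit, see D. W. Cohen, M. Johnson and B. M. Boghosian, arXiv:2411.00700.

[13] E. Wild, Proc. Cambridge Philos. Soc. **47**, 602 (1951).

[14] H. Kesten, Acta Math. **131**, 207 (1973); C. M. Goldie, Ann. Appl. Probab. **1**, 126 (1991).

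[15] D. V. Widder, *The Laplace Transform* (Princeton, 1941), Chaps. II and V.

[16] P. C. Fife and J. B. McLeod, Arch. Rational Mech. Anal. **65**, 335 (1977); X. Chen, Adv. Differential Equations **2**, 125 (1997).

[17] C. Graham and S. Méléard, Ann. Probab. **25**, 115 (1997).
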